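\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\nc}[1]{\langle\hspace{-.7mm}\langle #1\rangle\hspace{-.7mm}\rangle}

\begin{document}

\title{Residually finite Howson groups that are not strongly Howson}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a $2$-generated residually finite group in which any two finitely generated subgroups have finitely generated intersection, while free subgroups of rank $2$ intersect in subgroups of arbitrarily large rank. This answers a question of Wang and Zhang. The group is subgroup separable and has positive first $L^2$-Betti number.
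\end{abstract}

\maketitle

\section{Introduction}

A group $G$ is called \emph{Howson} if $H\cap K$ is finitely generated whenever $H$ and $K$ are finitely generated subgroups of $G$. Howson \cite{How} proved that free groups have this property. Write $\rk(H)$ for the least number of generators of $H$. By the theorem of Friedman \cite{Fri} and Mineyev \cite{Min}, nontrivial finitely generated subgroups of a free group satisfy the Hanna Neumann inequality
\begin{equation}\label{HN}
\rk(H\cap K)-1\le (\rk(H)-1)(\rk(K)-1).
\end{equation}
Following Ara\'ujo, Silva and Sykiotis \cite{ASS}, we call $G$ \emph{strongly Howson} if $\rk(H\cap K)$ is bounded by some function of $\rk(H)$ and $\rk(K)$.

Zhang and Zhao \cite{ZZ} showed that the two properties differ for infinitely generated groups. Wang and Zhang \cite{WZ} recently gave two finitely generated Howson groups that are not strongly Howson. Neither has a nontrivial finite quotient, and they asked whether there is a finitely generated residually finite example \cite[Question 4.1]{WZ}.

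We obtain such an example as a direct limit of virtually free groups. Intersections are controlled along the way by the following statement. We say that something holds for all \emph{sufficiently divisible} $n$ if it holds for all positive multiples of some positive integer, and we denote normal closures by $\nc{\cdot}$.

\begin{thm}\label{main1}
Let $V$ be a finitely generated virtually free group, let $H,K\le V$ be finitely generated, and let $w\in V$ have infinite order. For all sufficiently divisible $n$, the quotient map $\pi\colon V\to V/\nc{w^n}$ satisfies
\begin{equation}\label{cap}
\pi(H)\cap \pi(K)=\pi(H\cap K).
\end{equation}
\end{thm}

Statements of this kind are familiar from the theory of Dehn filling (see, e.g., \cite{AGM}), and we include a short direct proof. Our main result answers the question of Wang and Zhang. A group is \emph{subgroup separable} if each of its finitely generated subgroups is an intersection of subgroups of finite index. Such a group is in particular residually finite.

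\begin{thm}\label{main2}
There exists a $2$-generated subgroup separable Howson group $G$ with $b_1^{(2)}(G)>0$ such that, for every $m\ge 1$, two free subgroups of $G$ of rank $2$ intersect in a free subgroup of rank $2^m+1$. In particular, $G$ is residually finite and Howson, but not strongly Howson.
\end{thm}

The first $L^2$-Betti number $b=b_1^{(2)}(G)$ can be made arbitrarily close to $1$, which has the following consequence. A subgroup $H$ of finite index in $G$ satisfies $\rk(H)-1\ge b_1^{(2)}(H)=b\,[G:H]$. So if $H$ and $K$ both have finite index, Schreier's bound gives
$$
\rk(H\cap K)-1\le [G:H][G:K]\le b^{-2}(\rk(H)-1)(\rk(K)-1).
$$
Thus (\ref{HN}) holds for finite index subgroups of $G$ up to a factor close to $1$. Theorem \ref{main2} shows that, in spite of subgroup separability, this implies no bound at all for general finitely generated subgroups. Our groups contain torsion and are not finitely presented, and we do not address the torsion-free or the finitely presented version of the question.

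\section{High powers and intersections of subgroups}

We deduce Theorem \ref{main1} from a statement about cosets in free groups. The tool is Greendlinger's lemma \cite[Theorem V.4.4]{LS}: if a symmetrized set $\mathcal R$ of words satisfies $C'(1/6)$, then every nonempty reduced word in $\nc{\mathcal R}$ contains a prefix $q$ of some $r\in\mathcal R$ with $|q|>|r|/2$.

\begin{lem}\label{free}
Let $F$ be a free group with a finite basis. Let $r_1,\ldots,r_s$ be nonempty cyclically reduced words that are not proper powers, and suppose that $r_i$ is not conjugate to $r_j^{\pm1}$ for $i\ne j$. Let $P,Q\le F$ be finitely generated and let $f\in F$. Then there is an integer $M\ge 1$ with the following property. If $m_1,\ldots,m_s$ are positive multiples of $M$ and $N=\nc{r_1^{m_1},\ldots,r_s^{m_s}}$, then every coset of $N$ that meets both $Pf$ and $Q$ also meets $Pf\cap Q$.
\end{lem}

\begin{proof}
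Let $F$ act on its Cayley tree on the left. Let $\mathcal T_P$ be the union of the $P$-translates of the segments $[1,f]$ and $[1,p]$, where $p$ runs over a finite generating set of $P$. This is a $P$-invariant subtree that contains $1$ and $Pf$ and has finitely many $P$-orbits of vertices. In the same way we obtain a $Q$-invariant subtree $\mathcal T_Q\supseteq Q$ with finitely many $Q$-orbits of vertices. Let $c$ be an upper bound for both numbers of orbits, and let $R=\max_i|r_i|$. We choose $M$ so that
\begin{equation}\label{M}
(2c)!\mid M \quad\text{and}\quad M\ge \max\{12R,\,4c\}.
\end{equation}

The symmetrized set generated by the $r_i^{m_i}$ consists of the words $u^{m_i}$, where $u$ is a cyclic shift of $r_i^{\pm1}$. Suppose that two such words $u^{m_i}$ and $v^{m_j}$ have a common prefix of length $|u|+|v|$. Then $u$ and $v$ are powers of a common word \cite{FW}. Neither is a proper power, so $u=v$. Hence $i=j$ and the two words coincide. Therefore every piece has length less than $2R\le M/6$, and $C'(1/6)$ holds.

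Fix a coset of $N$ that meets $Pf$ and $Q$. Choose $x\in Pf$ and $y\in Q$ in this coset with $|x^{-1}y|$ minimal, and assume that $x\ne y$. By Greendlinger's lemma the reduced word $x^{-1}y$ has the form $aqb$, where
$$
u^m=qq',\qquad |q|>|q'|,
$$
$u$ is a cyclic shift of some $r_i^{\pm 1}$, and $m=m_i$. Put $g=xa$ and $\rho=gu^mg^{-1}\in N$.

By (\ref{M}) we have $|q|>2c|u|$, so the vertices $gu^k$, $0\le k\le 2c$, lie on the segment
$$
[x,y]\subseteq [x,1]\cup[1,y]\subseteq \mathcal T_P\cup\mathcal T_Q.
$$
At least $c+1$ of them belong to the same subtree. If this subtree is $\mathcal T_P$, then $gu^k$ and $gu^l$ lie in one $P$-orbit for some $0\le k<l\le 2c$. This means that $gu^{l-k}g^{-1}\in P$, and since $l-k$ divides $m$ we get $\rho\in P$. If the subtree is $\mathcal T_Q$, we get $\rho\in Q$.

Replace $(x,y)$ by $(\rho x,y)$ in the first case and by $(x,\rho^{-1}y)$ in the second. The new pair lies in $Pf\times Q$, and both of its entries lie in the given coset of $N$. In either case $x^{-1}y$ is replaced by
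$$
x^{-1}\rho^{-1}y=au^{-m}qb=a(q')^{-1}b,
$$
which is shorter. This contradiction shows that $x=y\in Pf\cap Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $F$ be a free normal subgroup of $V$ of finite index $k$. The $V$-conjugates of $w^k$ are nontrivial elements of $F$ and fall into finitely many $F$-conjugacy classes. Choose a minimal list $r_1,\ldots,r_s$ as in Lemma \ref{free} such that each of these classes contains a power of some $r_i$. Let $d_i\ge 1$ be the greatest common divisor of the exponents of $r_i$ that occur. Then for $n=kl$ the group $\Ker(\pi)$ is the normal closure in $F$ of $r_1^{d_1l},\ldots,r_s^{d_sl}$.

The subgroups $P=H\cap F$ and $Q=K\cap F$ have finite index in $H$ and $K$, so they are finitely generated. Write $H=\bigcup_\alpha Ph_\alpha$ and $K=\bigcup_\beta Qk_\beta$ as finite unions. Let $l$ be a common multiple of the numbers $M$ that Lemma \ref{free} provides for $P$, $Q$ and those elements $f=h_\alpha k_\beta^{-1}$ that lie in $F$.

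Suppose that $x\in Ph_\alpha$ and $y\in Qk_\beta$ satisfy $\pi(x)=\pi(y)$. Since $\Ker(\pi)\le F$, the element $f=h_\alpha k_\beta^{-1}$ lies in $F$. The elements $xk_\beta^{-1}\in Pf$ and $yk_\beta^{-1}\in Q$ belong to one coset of $\Ker(\pi)$. By Lemma \ref{free} this coset contains some $z\in Pf\cap Q$. Then $zk_\beta\in H\cap K$ and $\pi(zk_\beta)=\pi(x)$. This proves one inclusion in (\ref{cap}), and the other is trivial.
\end{proof}

\section{Power quotients that remain virtually free}

From now on virtually free groups are assumed to be finitely generated, and they may be finite. They are Howson and subgroup separable, because these properties hold for free groups \cite{How,Hall} and pass to finite extensions. They are exactly the fundamental groups of finite graphs of finite groups \cite{KPS}, so an amalgam of two virtually free groups over a finite subgroup is virtually free.

If $F$ is a free subgroup of finite index in $V$, the Euler characteristic of $V$ is $\chi(V)=(1-\rk(F))/[V:F]$. For virtually free $X,Y$ and finite $C$ we have
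\begin{equation}\label{chi}
\chi(X*_CY)=\chi(X)+\chi(Y)-\frac1{|C|}
\end{equation}
by \cite[Proposition IX.7.3]{Bro}. If $\chi(V)<0$, then $b_1^{(2)}(V)=-\chi(V)$, since $b_1^{(2)}$ is multiplicative in the index and $b_1^{(2)}(F)=\rk(F)-1$ (see \cite{Lueck}).

In general $V/\nc{w^n}$ is not virtually free, so Theorem \ref{main1} cannot be iterated. The next lemma describes elements $w$ for which it can. The operation is a special case of the folds and vertex morphisms of Dunwoody \cite{Dun98}, which underlie his inaccessible groups \cite{Dun93}. Residually finite inaccessible groups were constructed by Wilkes \cite{Wil}.

\begin{lem}\label{fold}
Let $V=X*_CY$, where $X$ and $Y$ are virtually free and $C$ is finite. Let $A\le X$ and $B\le Y$ contain $C$ as a subgroup of index $2$. Take $a\in A\setminus C$ and $b\in B\setminus C$. Then $w=ab$ has infinite order, and for all sufficiently divisible $n$ there is a finite group $D$ containing $A$ and $B$ such that the following hold.
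\begin{enumerate}
\item[(i)] $V/\nc{w^n}=X*_AD*_BY$, and the quotient map restricts to the natural embeddings of $X$ and $Y$. In particular, this group is virtually free.
\item[(ii)] $[D:A]=n$, and $D$ has an element of order $n$.
\item[(iii)] Some element of order $3$ in $D$ centralizes $C$.
\item[(iv)] $\chi(V/\nc{w^n})=\chi(V)+\dfrac1{2n|C|}$.
\end{enumerate}
\end{lem}

\begin{proof}
The subgroup $E=\langle A,B\rangle$ is the amalgam $A*_CB$, and $V=X*_AE*_BY$. The subgroup $C$ is normal in $E$. The quotient $E/C$ is infinite dihedral, and the image of $w$ generates its cyclic subgroup of index $2$. Hence $w$ has infinite order.

The element $v=w^{|\Aut(C)|}$ centralizes $C$, and $ava^{-1}=v^{-1}c$ for some $c\in C$. Raising this to the power $|C|$, we see that conjugation by $a$ inverts $v^{|C|}$. The same holds for $b$. Let $n$ be a positive multiple of $3|C||\Aut(C)|$. Then $\langle w^n\rangle$ is normalized by $a$, $b$ and $C$, so it is normal in $E$. Set $D=E/\langle w^n\rangle$.

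Since $\langle w^n\rangle$ is torsion-free, $A$ and $B$ embed in $D$. Adding the relation $w^n=1$ to the presentation of $X*_AE*_BY$ therefore gives (i). The group $D/C$ is dihedral of order $2n$, so $|D|=2n|C|=n|A|$. The image of $w$ in $D$ has order $n$, which proves (ii). The image of $w^{n/3}$ has order $3$ and is a power of the image of $v$, which proves (iii). Finally, (\ref{chi}) yields
$$
\chi(X*_AD*_BY)=\chi(X)+\chi(Y)+\frac1{|D|}-\frac1{2|C|}-\frac1{2|C|}=\chi(V)+\frac1{|D|}. \qedhere
$$
\end{proof}

Large intersections will come from the following finite version of Moldavanskii's observation \cite{Mol} that $\Z\times F_2$ is not Howson. Here $F_2$ is the free group of rank $2$. The computation is well known (compare \cite{ZZ}).

\begin{lem}\label{prod}
For every $k\ge1$, the group $\Z/k\times F_2$ has two free subgroups of rank $2$ whose intersection is free of rank $k+1$.
\end{lem}

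\begin{proof}
Let $c$ generate $\Z/k$, let $u,v$ be a basis of $F_2$, and let $\sigma\colon F_2\to\Z$ be the exponent sum of $u$. Take $H=F_2$ and $K=\langle cu,v\rangle=\{c^{\sigma(f)}f\mid f\in F_2\}\cong F_2$. Then $H\cap K=\sigma^{-1}(k\Z)$ has index $k$ in $F_2$, so its rank is $k+1$.
\end{proof}

\section{Residually finite Howson groups with large intersections}

By Lemma \ref{prod}, Theorem \ref{main2} follows from the case $d=2$ of the next theorem.

\begin{thm}\label{main2a}
For every integer $d\ge2$ and every $0<\e<1$, there is a $d$-generated subgroup separable Howson group $G$ that contains $\Z/2^m\times F_2$ for all $m$ and satisfies $b_1^{(2)}(G)\ge d-1-\e$.
\end{thm}

\begin{proof}
We construct virtually free groups and epimorphisms
\begin{equation}\label{seq}
V_0\xrightarrow{\pi_0}V_1\xrightarrow{\pi_1}V_2\xrightarrow{\pi_2}\cdots
\end{equation}
and let $G$ be their direct limit. Two devices are taken from Osin \cite{Osin} and L\"uck--Osin \cite{LO}. Finite quotients are preserved by keeping the power relators inside a descending chain of finite index normal subgroups, and $b_1^{(2)}$ is kept large by making its losses summable and applying semi-continuity.

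Choose a power $q$ of $2$ with $q\ge 4/\e$. Let $S_0$ and $T_0$ be cyclic of order $q$, let $F_{d-2}$ be free of rank $d-2$, and set
$$
X_0=S_0,\qquad Y_0=T_0*F_{d-2},\qquad C_0=\{1\},\qquad V_0=X_0*Y_0.
$$
Then $V_0$ is $d$-generated and $-\chi(V_0)=d-1-2/q$. Let $(g_0,L_0),(g_1,L_1),\ldots$ be a list of all pairs consisting of an element and a finitely generated subgroup of $V_0$. We write $g_i^{(j)}$ and $L_i^{(j)}$ for their images in $V_j$. Together with (\ref{seq}) we choose normal subgroups $U_j\lhd V_j$ so that the following conditions hold for all $j\ge0$.

\begin{enumerate}
\item[(a)] $V_j=X_j*_{C_j}Y_j$, where $X_j$ and $Y_j$ are virtually free and $|C_j|=2^j$. There are specified finite $2$-subgroups $S_j\le X_j$ and $T_j\le Y_j$ containing $C_j$, with $[S_j:C_j]\ge4$ and $[T_j:C_j]\ge2$.
\item[(b)] $U_j$ is free and has finite index in $V_j$. If $g_j^{(j)}\notin L_j^{(j)}$, then $g_j^{(j)}\notin L_j^{(j)}U_j$.
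\item[(c)] $\Ker(\pi_j)\le U_j$ and $U_{j+1}\le\pi_j(U_j)$.
\item[(d)] $L_i^{(j+1)}\cap L_k^{(j+1)}=\pi_j\bigl(L_i^{(j)}\cap L_k^{(j)}\bigr)$ for all $i,k\le j$.
\end{enumerate}

Condition (a) holds for $j=0$, and a subgroup $U_0$ satisfying (b) exists because $V_0$ is virtually free and subgroup separable.

Suppose that $V_j$ and $U_j$ have been constructed. In a finite $2$-group every proper subgroup has index $2$ in some larger subgroup. So we can choose $A_j\le S_j$ and $B_j\le T_j$ that contain $C_j$ with index $2$. Let $w_j$ be a corresponding element from Lemma \ref{fold}. We take $n_j$ sufficiently divisible for Lemma \ref{fold} to apply, and for Theorem \ref{main1} to apply to $w_j$ and all pairs $L_i^{(j)},L_k^{(j)}$ with $i,k\le j$. We also require
\begin{equation}\label{n}
[V_j:U_j]\mid n_j,\qquad 2^{j+3}\mid n_j,\qquad n_j\ge 2/\e.
\end{equation}
Let $\pi_j$ be the quotient map onto $V_{j+1}=V_j/\nc{w_j^{n_j}}$. Then (d) holds, and $\Ker(\pi_j)\le U_j$ by (\ref{n}). Since $V_{j+1}$ is virtually free, it has a normal subgroup $U_{j+1}\le \pi_j(U_j)$ satisfying (b). This gives (c).

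It remains to arrange (a). Let $D_j$ be the finite group given by Lemma \ref{fold}, so that
$$
V_{j+1}=X_j*_{A_j}Z_j,\qquad\text{where}\quad Z_j=D_j*_{B_j}Y_j.
$$
Let $P_j$ be a Sylow $2$-subgroup of $D_j$ containing $A_j$. By Lemma \ref{fold}(ii) and (\ref{n}),
\begin{equation}\label{P}
[P_j:A_j]\ge 8\quad\text{and}\quad P_j \text{ has an element of order } 2^{j+3}.
\end{equation}
We put $C_{j+1}=A_j$. The order in which we take the two factors depends on the index $[S_j:A_j]$, which is a power of $2$ and is at least $2$.

\emph{Case 1.} If $[S_j:A_j]\ge4$, we set
$$
(X_{j+1},S_{j+1})=(X_j,S_j),\qquad (Y_{j+1},T_{j+1})=(Z_j,P_j).
$$

\emph{Case 2.} If $[S_j:A_j]=2$, we set
$$
(X_{j+1},S_{j+1})=(Z_j,P_j),\qquad (Y_{j+1},T_{j+1})=(X_j,S_j).
$$
In both cases (a) holds for $j+1$. The sequence (\ref{seq}) is now defined, and we check the four required properties of its limit $G$.

We begin with subgroup separability. By (c), the preimage of $U_{j+1}$ in $V_j$ lies in $U_j$. By induction $\Ker(V_j\to V_l)\le U_j$ for all $l\ge j$, so $V_j/U_j$ is a finite quotient of $G$. Let $L\le G$ be finitely generated and let $g\in G\setminus L$. The pair $(g,L)$ is the image of some $(g_j,L_j)$, and then $g_j^{(j)}\notin L_j^{(j)}$. By (b), the image of $g$ in $V_j/U_j$ lies outside the image of $L$, as required.

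Next let $H,K\le G$ be finitely generated. They are the images of some $L_i$ and $L_k$. Put $j=\max\{i,k\}$. The group $I=L_i^{(j)}\cap L_k^{(j)}$ is finitely generated because $V_j$ is Howson. By (d), $L_i^{(l)}\cap L_k^{(l)}$ is the image of $I$ for every $l\ge j$. An element of $H\cap K$ is represented both by some $x\in L_i$ and by some $y\in L_k$, and $x$ and $y$ have the same image in $V_l$ for some $l\ge j$. Hence $H\cap K$ is the image of $I$, and $G$ is Howson.

We now find the subgroups $\Z/2^m\times F_2$. The map $\pi_j$ embeds each of $X_j$ and $Y_j$ in one of $X_{j+1}$ and $Y_{j+1}$. Therefore all the groups $X_j$, $Y_j$ and $Z_j$ embed in $G$, and $C_0\le C_1\le\cdots$ is a chain of subgroups of $G$. Case 1 halves the index $[S_j:C_j]$, so Case 2 occurs infinitely often. By (\ref{P}), Case 2 at one step is followed by Case 1 at the next, so Case 1 also occurs infinitely often. Suppose that Case 2 occurs at step $i$ and next at step $j>i$. Then $S_j=P_i$, and $C_{j+1}$ has index $2$ in this group. Thus $C_{j+1}$ contains all squares of elements of $P_i$, and by (\ref{P}) it has an element of order $2^{i+2}$. It follows that, for any given $m$, the group $C_j$ contains $\Z/2^m$ for all large $j$.

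Take such a $j$ at which Case 1 occurs. Then $D_j\le Z_j=Y_{j+1}$. By Lemma \ref{fold}(iii) there are elements $x\in D_{j+1}$ and $y\in D_j$ of order $3$ that centralize $C_{j+1}$ and $C_j$, respectively. They lie in different factors of the amalgam
$$
Z_{j+1}=D_{j+1}*_{B_{j+1}}Y_{j+1},
$$
and $C_j\le C_{j+1}\le B_{j+1}$. Since $B_{j+1}$ is a $2$-group, it meets $\langle x\rangle$ and $\langle y\rangle$ trivially. By the normal form theorem for amalgams, $\langle x,y\rangle\cong\Z/3*\Z/3$. This group centralizes $C_j$ and has trivial center, so
$$
\langle C_j,x,y\rangle\cong C_j\times(\Z/3*\Z/3).
$$
As $\Z/3*\Z/3$ contains $F_2$ and $Z_{j+1}$ embeds in $G$, the group $G$ contains $\Z/2^m\times F_2$.

Lastly, Lemma \ref{fold}(iv), (\ref{n}) and the choice of $q$ give
\begin{equation}\label{sum}
-\chi(V_j)=d-1-\frac2q-\sum_{i=0}^{j-1}\frac1{2^{i+1}n_i}\ge d-1-\e>0.
\end{equation}
The groups $V_j$ converge to $G$ in the space of $d$-generated marked groups, and $b_1^{(2)}$ is upper semi-continuous on this space by a theorem of Pichot \cite{Pic}. Therefore
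$$
b_1^{(2)}(G)\ge\limsup_{j\to\infty}b_1^{(2)}(V_j)=\lim_{j\to\infty}\bigl(-\chi(V_j)\bigr)\ge d-1-\e. \qedhere
$$
\end{proof}

\begin{rem}
The construction gives continuum many non-isomorphic groups. Indeed, the image of $U_j$ in $G$ has index $[V_j:U_j]$ and rank at most $\rk(U_j)$, so
$$
b_1^{(2)}(G)\le\frac{\rk(U_j)-1}{[V_j:U_j]}=-\chi(V_j).
$$
Together with (\ref{sum}) and semi-continuity, this shows that
$$
b_1^{(2)}(G)=d-1-\frac2q-\sum_{j=0}^\infty\frac1{2^{j+1}n_j}.
$$
At each step choose an admissible exponent that is at least twice the previous one, and let $n_j$ be either this exponent or its double. Each term of the series is then at most a quarter of the preceding term, so different sequences of choices give different values of $b_1^{(2)}(G)$.
\end{rem}

\end{document}
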